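\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,bm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\varphi}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Bcris}{B_{\mathrm{cris}}}
\newcommand{\Bst}{B_{\mathrm{st}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
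\newcommand{\DdR}{D_{\mathrm{dR}}}
\newcommand{\Dpst}{D_{\mathrm{pst}}}
\newcommand{\Rep}{\mathrm{Rep}^{L,r}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Period tensors and potentially semi-stable deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a $p$-adic field with perfect residue field. By theorems of Kisin (finite residue field) and Moon (general case), the potentially semi-stable representations of fixed Hodge-Tate type and Galois type are cut out by a closed ideal of the universal deformation ring. We give a short proof. These representations are characterized by a system of linear equations whose solution is unique and uniformly bounded. The only input from integral $p$-adic Hodge theory is the Kisin module of a single lattice.
\end{abstract}

\tableofcontents

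\section{Introduction} \label{sec:1}

Fix a prime $p>2$ and a perfect field $k$ of characteristic $p$. Let $K$ be totally ramified of finite degree over $K_0=W(k)[\frac1p]$, with algebraic closure $\bar K$, Galois group $\cG_K$ and inertia group $I_K$. Let $E$ be a finite extension of $\bQ_p$, and let $V_0$ be an absolutely irreducible representation of $\cG_K$ over the residue field of $E$. By \cite{dSL}, $V_0$ has a universal deformation $V_R$ over a profinite local $\cO_E$-algebra $R$. This ring can fail to be noetherian if $k$ is infinite.

Our purpose is to give a short proof of the following theorem of Moon \cite{Moon}. Here $\bm v$ is a Hodge-Tate type and $\tau$ is a Galois type; the definitions are recalled in Section \ref{sec:3}.

\begin{thmA}
There is a closed ideal $\fa_{\bm v,\tau}$ of $R$ with the following property. Let $A$ be a finite flat $\cO_E$-algebra with its $p$-adic topology, and let $f\colon R\to A$ be a continuous map of $\cO_E$-algebras. Then $f(\fa_{\bm v,\tau})=0$ if and only if $A[\frac1p]\otimes_{f,R}V_R$ is potentially semi-stable with Hodge-Tate type $\bm v$ and Galois type $\tau$.
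\end{thmA}

For finite $k$ this is due to Kisin \cite[Theorem 2.7.6]{Kis08}, who uses a projective moduli scheme of modules of finite height. The stacks of Emerton and Gee \cite{EG} are also built for finite $k$. So is the recent prismatic construction by Min \cite{Min} of crystalline deformation rings with bounded weights.

Moon's proof goes through torsion representations. Semi-stability of a limit comes from Liu's theorem on a conjecture of Fontaine (\cite{Liu07}, with a correction in \cite[Appendix B]{Gao}). The two types are then controlled by separate arguments. These rest on $(\p,\hat\cG)$-modules and on integral and torsion filtered $(\p,N)$-modules \cite{Liu10,Liu12,Liu15}.

We treat the three conditions together. Let $P$ be a period matrix of a semi-stable representation with weights in $[0,r]$. Multiply $P$ by $t^rP^{-1}$, but take the products of entries in the tensor square of the period ring. The resulting matrix $\Omega$, which we call the \emph{period tensor}, no longer depends on a basis of the filtered module. It is the unique solution of two linear equations, and their solvability characterizes semi-stability with weights in $[0,r]$ (Proposition \ref{prop:tensor}). Both types are values of continuous linear maps at $\Omega$ (Lemmas \ref{lem:HT} and \ref{lem:Gal}). Finally, the denominator of $\Omega$ is bounded independently of the representation, so solutions pass to $p$-adic limits. This gives Theorem A, and it does so for any profinite coefficient ring (Theorem \ref{thm:main}).

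Beyond Fontaine's formalism, we quote only Kisin's construction of a module of finite height from one lattice (Theorem \ref{thm:Kisin}), on which \cite{Kis08} and \cite{Moon} also depend. We do not use Liu's limit theorem, torsion $p$-adic Hodge theory, or moduli of lattices, and we need no reduction to coefficients in a field.

The bound on $P$ (Proposition \ref{prop:bound}) is proved in full, but its ideas are known. It combines Dwork's Frobenius trick with estimates of the kind found in \cite[Theorem 3.2.2, Lemma 7.3.1]{Liu07} and \cite[\S4]{Liu18}. Descent data over self-products of period rings are central to the work of Bhatt and Scholze \cite{BS}, and $\Omega$ is an elementary relative of these. What we add is the use of $\Omega$ to turn all the conditions of Theorem A into linear equations.

\section{Semi-stable Representation and Construction of $\Omega$} \label{sec:2}

Fix an integer $r\ge0$ and a finite Galois extension $L/K$ in $\bar K$. Let $L_0$ be the maximal unramified extension of $K_0$ in $L$, let $W=\cO_{L_0}$, and let $e=[L:L_0]$. Choose a uniformizer $\pi$ of $L$, with minimal polynomial $F\in W[u]$. Unadorned tensor products are over $\bZ_p$.

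\subsection{Period Rings and Kisin Module} \label{sec:2.1}

We recall some standard facts from \cite{Fo1,Fo2}. Let $C$ be the completion of $\bar K$. We have the rings $\Ainf=W(\cO_C^\flat)\subset\Acris\subset\BdR^+$ and the map $\theta\colon\BdR^+\to C$. Let $\underline\epsilon,\underline\pi\in\cO_C^\flat$ be compatible systems of primitive $p$-power roots of unity and of $p$-power roots of $\pi$. Put
\[
\mu=[\underline\epsilon]-1,\qquad t=\log[\underline\epsilon],\qquad \fu=\log[\underline\pi].
\]
Then $t/\mu\in\Bcris^+$, and $\Bst=\Bcris[\fu]$ is a polynomial ring with $\p(\fu)=p\fu$. We embed it in $\BdR$ using $\log p=0$. The difference $g(\fu)-\fu$ lies in $\Bcris^+$ for $g\in\cG_K$, and in $\bZ_pt$ for $g\in\cG_L$.

By $u\mapsto[\underline\pi]$ we regard $\fS=W[\![u]\!]$ as a subring of $\Ainf$, and
\[
S=\Big\{\sum_{i\ge0}b_i\frac{u^i}{\lfloor i/e\rfloor!}\ \Big|\ b_i\in W,\ b_i\to0\Big\}
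\]
as a subring of $\Acris$. Both are stable under $\p$, and $\p(F)/p\in S^\times$. Each of $F$ and $\mu/\p^{-1}(\mu)$ generates the kernel of $\theta$ on $\Ainf$.

For a $p$-adic representation $V$ of $\cG_K$, put $D(V)=(V\otimes\Bst)^{\cG_L}$ and $\DdR(V)=(V\otimes\BdR)^{\cG_K}$. The comparison map
\[
\alpha\colon D(V)\otimes_{L_0}\Bst\longrightarrow V\otimes\Bst
\]
is injective, and it is bijective exactly when $V$ is semi-stable over $L$. In that case $L\otimes_{L_0}D(V)=L\otimes_K\DdR(V)$, and we call the jumps of its filtration the \emph{weights} of $V$. If $y_1,\dots,y_n$ is an $L$-basis adapted to the filtration, with weights $w_1,\dots,w_n$, then
\begin{equation} \label{eq:adapted}
t^{-w_1}y_1,\dots,t^{-w_n}y_n\ \text{ is a $\BdR^+$-basis of }V\otimes\BdR^+.
\end{equation}
Let $\Rep$ be the category of those $V$ which are semi-stable over $L$ with weights in $[0,r]$. It is closed under subrepresentations. Write $\bar D(V)\subset V\otimes\Bcris$ for the image of $D(V)$ under $\fu\mapsto0$.

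\begin{thm}[Kisin] \label{thm:Kisin}
Let $V\in\Rep$ have dimension $n$, and let $T\subset V$ be a $\cG_K$-stable $\bZ_p$-lattice. There is a free $\fS$-submodule $\fM\subset T\otimes\Ainf$ of rank $n$ such that:
\begin{enumerate}
\item $\fM$ spans $T\otimes W(C^\flat)$ over $W(C^\flat)$, and $F^r\fM\subset\fS\cdot\p(\fM)\subset\fM$;
\item $\p(\fM)$ and $\bar D(V)$ span the same $S[\frac1p]$-submodule of $V\otimes\Bcris$.
\end{enumerate}
\end{thm}

Here $\fM$ is the module attached to the dual of $T$ in \cite[2.1.4, 2.1.5, 2.1.15]{Kis06}, embedded by evaluation. Part (2) comes from its construction in \cite[\S1.2 and proof of 2.1.5]{Kis06}. Indeed, over the open unit disc, $\fM$ and $\bar D(V)$ span the same module once $\lambda=\prod_{j\ge0}\p^j(F/F(0))$ is inverted, and $\p(\lambda)\in S^\times$. This compatibility is also written out in \cite[\S2.3 and proof of Lemma 3.1.1]{Liu18}. Note that (2) says nothing about denominators.

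\subsection{Bound for the Period Matrix} \label{sec:2.2}

Give $S[\frac1p]$ and $\Bcris^+$ the $p$-adic norms with unit balls $S$ and $\Acris$. Then
\[
\cB=\bigoplus_{j=0}^r\Bcris^+\,\fu^j,\qquad \cB'=\bigoplus_{j=0}^{2r}\Bcris^+\,\fu^j
\]
are Banach spaces over $L_0$, and each element of $\cG_K$ acts continuously on them. The norm of a matrix is the largest norm of an entry. For a lattice $T=\bZ_p^n$ in $V\in\Rep$, a \emph{period matrix} is a matrix $P\in\GL_n(\Bst)$ whose columns form an $L_0$-basis of $D(V)$.

\begin{prop} \label{prop:bound}
There is a constant $c$, depending on $L$ and $r$ but not on $V$, $T$ or $n$, with the following property. Every $\cG_K$-stable lattice $T=\bZ_p^n$ in an object $V$ of $\Rep$ has a period matrix $P$ such that $P$ and $t^rP^{-1}$ lie in $M_n(\cB)$ and have norm at most $c$.
\end{prop}

\begin{proof}
Below, \emph{bounded} means bounded independently of $V$, $T$ and $n$. The norms are ultrametric, so a product of two bounded matrices is bounded.

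Let $Y\in M_n(\Ainf)\cap\GL_n(W(C^\flat))$ have as columns the images under $\p$ of a basis of $\fM$. By Theorem \ref{thm:Kisin}(1), $\p(Y)=Y\Phi$, where $\Phi$ and $\p(F)^r\Phi^{-1}$ lie in $M_n(\fS)$.

\emph{Step 1: $t^rY^{-1}$ is bounded over $\Bcris^+$.} It suffices to show that the matrix $Z=\mu^rY^{-1}$ over $W(C^\flat)$ has entries in $\Ainf$. Since $\p(F)$ divides $\p(\mu)/\mu$, we have $\p(Z)=\Psi Z$ with $\Psi\in M_n(\Ainf)$. Suppose that $Z=Z_0+p^jZ_1$ with $Z_0$ over $\Ainf$ and $Z_1$ over $W(C^\flat)$, as is the case for $j=0$. Then $\p(Z_1)-\Psi Z_1$ has entries in $W(C^\flat)\cap p^{-j}\Ainf=\Ainf$. Reduction modulo $p$ gives $|\bar Z_1|^p\le\max(1,|\bar Z_1|)$, so $\bar Z_1$ has entries in $\cO_C^\flat$. Hence such a decomposition exists for $j+1$, and the claim follows by induction.

\emph{Step 2: the constant term.} Let $P$ be a period matrix, and put $P_0=P|_{\fu=0}$. By Theorem \ref{thm:Kisin}(2), $P_0=YX$ with $X\in\GL_n(S[\frac1p])$. Change the basis of $D(V)$ so that $X|_{u=0}=1$. Write $\p(P)=P\Phi_0$ with $\Phi_0\in\GL_n(L_0)$. Then $\p(P_0)=P_0\Phi_0$, and so
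\begin{equation} \label{eq:Dwork}
X=\Phi\,\p(X)\,\Phi_0^{-1},\qquad X^{-1}=\Phi_0\,\p(X^{-1})\,\Phi^{-1}.
\end{equation}
Setting $u=0$ gives $\Phi_0=\Phi|_{u=0}$. Thus $\Phi$, $\Phi_0$, $p^r\Phi^{-1}$ and $p^r\Phi_0^{-1}$ all lie in $M_n(S)$.

If $x\in S$ vanishes at $u=0$, then $\p^\nu(x)$ is divisible in $S$ by $u^{p^\nu-1}$, hence by $\lfloor(p^\nu-1)/e\rfloor!$. The valuation of this factorial grows exponentially in $\nu$. Fix $\nu$, depending only on $p$, $e$ and $r$, for which it exceeds $r\nu$. Let $X'$ be $X$ or $X^{-1}$. Iterating \eqref{eq:Dwork} $\nu$ times gives, for the norm of $S[\frac1p]$,
\[
\|X'\|\le p^{r\nu}\,\|1+\p^\nu(X'-1)\|\le\max\big(p^{r\nu},\,p^{-1}\|X'\|\big).
\]
Therefore $\|X^{\pm1}\|\le p^{r\nu}$. With Step 1, this shows that $P_0$ and $t^rP_0^{-1}$ are bounded matrices over $\Bcris^+$.

\emph{Step 3: monodromy.} The operator $d/d\fu$ preserves $D(V)$. Let $N\in M_n(L_0)$ be its matrix, so that $P=P_0\exp(\fu N)$. This operator lowers Frobenius slopes by $1$. The slopes lie in $[0,r]$ because $\Phi_0$ and $p^r\Phi_0^{-1}$ are integral. Hence $N^{r+1}=0$.

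Fix $g\in\cG_L$, independently of $V$, with $g(\fu)=\fu+\kappa t$ and $\kappa\ne0$. Let $\gamma\in\GL_n(\bZ_p)$ be its matrix on $T$. Setting $\fu=0$ in the identity $\gamma\,g(P)=P$ gives $\gamma\,g(P_0)\exp(\kappa tN)=P_0$. In other words,
\[
\sum_{j=0}^r\frac{(-\kappa)^j}{j!}\,N^j\,t^{r+j}=t^rP_0^{-1}\,\gamma\,g(P_0).
\]
The right side is bounded. The elements $t^r,\dots,t^{2r}$ are linearly independent over $L_0$, and all norms on their span are equivalent. So $N,\dots,N^r$ are bounded. It follows that $P=P_0\exp(\fu N)$ and $t^rP^{-1}=\exp(-\fu N)\,t^rP_0^{-1}$ are bounded matrices over $\cB$.
\end{proof}

\subsection{Period Tensor} \label{sec:2.3}

Every Banach space over a complete discretely valued field has an orthonormal basis, after passing to an equivalent norm \cite[\S1]{Serre}. Consider the Banach space
\[
\cP=\cB\,\widehat\otimes_{L_0}\,\cB,
\]
and let $\Lambda\subset\cP$ be the closed ball of radius $c^2$. Each $g\in\cG_L$ gives a continuous operator $g\otimes1$ on $\cP$. Each $\sigma\in I_K$ fixes $L_0$, so it gives a continuous linear map
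\[
m_\sigma\colon\cP\to\cB',\qquad x\otimes y\mapsto\sigma(x)\,y.
\]
In particular, $m_1$ is multiplication.

Let $A$ be a finite flat $\cO_E$-algebra, and let $\rho\colon\cG_K\to\GL_d(A)$ be continuous. Put $B=A[\frac1p]$ and $V=B^d$. For a $\bQ_p$-vector space $H$, we identify $M_d(A\otimes H)$ with $\mathrm{Hom}_B(V,V\otimes H)$. A linear map on $H$ is applied to such matrices $A$-linearly and entry by entry.

\begin{defn} \label{defn:tensor}
A \emph{period tensor} of $\rho$ is a matrix $\Omega\in M_d(A\otimes\cP)$ such that
\begin{equation} \label{eq:st}
\rho(g)\cdot(g\otimes1)(\Omega)=\Omega\quad(g\in\cG_L),\qquad m_1(\Omega)=t^r\cdot\mathrm{Id}.
\end{equation}
\end{defn}

\begin{prop} \label{prop:tensor}
The representation $\rho$ has a period tensor if and only if $V\in\Rep$. The period tensor is then unique, and it lies in $M_d(A\otimes\Lambda)$. Its formation commutes with any map $A\to A'$ of finite flat $\cO_E$-algebras.
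\end{prop}

\begin{proof}
The space $D'=(V\otimes\cB)^{\cG_L}\subset D(V)$ has finite dimension over $L_0$. Let $\cG_L$ act on $V\otimes\cP=(V\otimes\cB)\,\widehat\otimes_{L_0}\cB$ through the factor $V\otimes\cB$. Expanding in an orthonormal basis of the other factor shows that the invariants are $D'\otimes_{L_0}\cB$. So \eqref{eq:st} says exactly that
\begin{equation} \label{eq:alpha}
\Omega(V)\subset D'\otimes_{L_0}\cB,\qquad \alpha(\Omega(v))=t^rv\quad(v\in V).
\end{equation}
As $\alpha$ is injective, there is at most one solution. Since \eqref{eq:st} is preserved by $A\to A'$, this also gives the last assertion.

Suppose that $\Omega$ exists. By \eqref{eq:alpha}, $D'$ spans $V\otimes\Bst$. Thus $V$ is semi-stable over $L$ and $D'=D(V)$. Moreover $t^rV\subset\BdR^+\cdot D(V)\subset V\otimes\BdR^+$, so the weights lie in $[0,r]$ by \eqref{eq:adapted}.

Conversely, let $V\in\Rep$. Choose a $\bZ_p$-basis $v_1,\dots,v_n$ of $T=A^d$. Take $P$ as in Proposition \ref{prop:bound}, and put $Q=t^rP^{-1}$. The map $\Omega=t^r\alpha^{-1}|_V$ is $B$-linear because $\alpha$ is, and it is given by
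\begin{equation} \label{eq:PQ}
\Omega(v_l)=\sum_{i,j}v_i\otimes P_{ij}\otimes Q_{jl}.
\end{equation}
Hence it satisfies \eqref{eq:alpha} and maps $T$ into $T\otimes\Lambda$. The latter means that $\Omega\in M_d(A\otimes\Lambda)$.
\end{proof}

\section{Hodge-Tate Type and Galois Type} \label{sec:3}

We keep $A$, $B$, $\rho$ and $V$ as in Section \ref{sec:2.3}, and read both types off the period tensor.

\subsection{Hodge-Tate Type} \label{sec:3.1}

A Hodge-Tate type $\bm v$ is a finite free $E\otimes K$-module with a decreasing filtration by submodules, whose graded pieces $\gr^i\bm v$ vanish for $i\notin[0,r]$. A de Rham representation $V$ \emph{has Hodge-Tate type} $\bm v$ if $\gr^i\DdR(V)\cong B\otimes_E\gr^i\bm v$ over $B\otimes K$ for every $i$. The ring $E\otimes K$ is a product of fields, so $\gr^i\bm v$ is projective. Let $n_i\in E\otimes K$ be the trace of its identity map.

Lifting an orthonormal basis of $C$ over $L$ to a bounded family gives a continuous $L$-linear section $s$ of the surjection of Banach spaces $\theta\colon\BdR^+/t^{r+1}\to C$. Each $x\in\BdR^+$ then has a unique expansion
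\[
x\equiv\sum_{i=0}^r s(a_i(x))\,t^i\pmod{t^{r+1}},\qquad a_i(x)\in C.
\]
The maps $a_i$ are $L$-linear and satisfy $a_i(t^ib)=\theta(b)$ for $b\in\BdR^+$. In particular $a_i$ kills $t^{i+1}\BdR^+$. By the open mapping theorem they are continuous on $\BdR^+/t^{r+1}$, and hence on $\cB$. We obtain continuous linear maps
\[
h_i\colon\cP\to C,\qquad x\otimes y\mapsto a_i(x)\,a_{r-i}(y)\qquad(0\le i\le r).
\]

\begin{lem} \label{lem:HT}
Suppose that $\rho$ has a period tensor $\Omega$. Then $V$ has Hodge-Tate type $\bm v$ if and only if
\begin{equation} \label{eq:HT}
\tr h_i(\Omega)=n_i\quad\text{in }A\otimes C\qquad(0\le i\le r).
\end{equation}
\end{lem}

\begin{proof}
Take $P$ and $Q$ as in \eqref{eq:PQ}. By \eqref{eq:adapted}, there are $M\in\GL_n(L)$ and $U\in\GL_n(\BdR^+)$ with $PM=U\,\mathrm{diag}(t^{w_j})$. As the $a_i$ are $L$-linear, the matrix of $h_i(\Omega)$ in the $C$-basis $v_1,\dots,v_n$ of $V\otimes C$ is
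\begin{align*}
a_i(P)\,a_{r-i}(Q)&=a_i(PM)\,a_{r-i}(M^{-1}Q)\\
&=a_i\big(U\,\mathrm{diag}(t^{w_j})\big)\;a_{r-i}\big(\mathrm{diag}(t^{r-w_j})\,U^{-1}\big).
\end{align*}
The $j$-th column of the first factor vanishes if $w_j>i$. The $j$-th row of the second vanishes if $w_j<i$. So the product is $\theta(U)\,\mathrm{diag}(\delta_{w_j,i})\,\theta(U)^{-1}$. This is the projector onto the span of the $\theta(t^{-i}y_j)$ with $w_j=i$. That span is the $i$-th summand of the Hodge-Tate decomposition of $V\otimes C$, and as a $B\otimes C$-module it is isomorphic to $\gr^i\DdR(V)\otimes_KC$.

By faithful flatness, $\gr^i\DdR(V)$ is therefore projective over $B\otimes K$, and the trace of its identity map is $\tr h_i(\Omega)$. A finite projective module over an artinian $\bQ$-algebra is determined by this trace, which records its rank on each local factor. The lemma follows.
\end{proof}

\subsection{Galois Type} \label{sec:3.2}

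A Galois type is a representation $\tau\colon I_K\to\GL_d(E)$ with open kernel. For potentially semi-stable $V$, let $\Dpst(V)$ be the union of the spaces $(V\otimes\Bst)^{\cG_{K'}}$ over the finite extensions $K'/K$. It is projective over $B\otimes K_0^{\mathrm{ur}}$, since it becomes free over $B\otimes\Bst$. The group $I_K$ acts linearly on it through a finite quotient. We say that $V$ \emph{has Galois type} $\tau$ if $\tr(\sigma\mid\Dpst(V))=\tr\tau(\sigma)$ for all $\sigma\in I_K$.

From now on, $L$ is chosen so that $\tau$ is trivial on $I_L$. If $V$ has Galois type $\tau$, then $I_L$ acts on $\Dpst(V)$ with constant character, hence trivially. So $V$ is semi-stable over $L$.

\begin{lem} \label{lem:Gal}
Suppose that $\rho$ has a period tensor $\Omega$. Then $V$ has Galois type $\tau$ if and only if
\begin{equation} \label{eq:Gal}
\tr\big(\rho(\sigma)\,m_\sigma(\Omega)\big)=t^r\tr\tau(\sigma)\quad\text{in }A\otimes\cB'\qquad(\sigma\in I_K).
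\end{equation}
\end{lem}

\begin{proof}
Let $\sigma_D$ denote the action of $\sigma$ on $D(V)$. On $D(V)\otimes_{L_0}\cB\subset V\otimes\cP$, the map $\rho(\sigma)\otimes m_\sigma$ equals $\alpha\circ(\sigma_D\otimes1)$. By \eqref{eq:alpha}, $\rho(\sigma)\,m_\sigma(\Omega)$ is thus the matrix of the $B\otimes\Bst$-linear map $t^r\,\alpha\circ(\sigma_D\otimes1)\circ\alpha^{-1}$. Its trace is $t^r\tr(\sigma\mid\Dpst(V))$, because $\Dpst(V)=D(V)\otimes_{L_0}K_0^{\mathrm{ur}}$.
\end{proof}

Proposition \ref{prop:tensor} and the two lemmas give the following criterion.

\begin{thm} \label{thm:criterion}
The representation $V$ is potentially semi-stable with Hodge-Tate type $\bm v$ and Galois type $\tau$ if and only if the equations \eqref{eq:st}, \eqref{eq:HT} and \eqref{eq:Gal} have a common solution $\Omega\in M_d(A\otimes\Lambda)$. \qed
\end{thm}

\section{Galois Deformation Ring} \label{sec:4}

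Now let $R$ be any commutative profinite $\cO_E$-algebra, and let $\rho\colon\cG_K\to\GL_d(R)$ be continuous. A \emph{point} is a continuous $\cO_E$-algebra map $f$ from $R$ to a finite flat $\cO_E$-algebra $A$, possibly zero. Call $f$ \emph{good} if $(f\circ\rho)[\frac1p]$ is potentially semi-stable with Hodge-Tate type $\bm v$ and Galois type $\tau$. Let $\cI$ be the set of kernels of good points, and define the closed ideal
\[
\fa_{\bm v,\tau}=\bigcap_{I\in\cI}I.
\]

\begin{rem}
In \cite{Moon} the types are defined by the contravariant functors, that is, through the dual representation. To obtain Theorem A in that convention, take $\rho$ to be the $R$-linear dual of $V_R$ in the theorem below. Weights in any other interval are reduced to $[0,r]$ by a cyclotomic twist, which does not change the Galois type.
\end{rem}

\begin{thm} \label{thm:main}
A point $f\colon R\to A$ is good if and only if $f(\fa_{\bm v,\tau})=0$.
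\end{thm}

\begin{proof}
A good point kills $\fa_{\bm v,\tau}$ by definition. We prove the converse.

A product of two good points is good, so $\cI$ is closed under finite intersections. Let $I\in\cI$ be the kernel of a good point $R\to A'$. Then $R/I\subset A'$ is finite flat over $\cO_E$. The representation $(R/I)[\frac1p]^d$ is contained in $A'[\frac1p]^d$, so it lies in $\Rep$. By Proposition \ref{prop:tensor} it has a period tensor
\[
\Omega_I\in M_d(R/I\otimes\Lambda),
\]
and these are compatible as $I$ varies. The injection $R/I\to A'$ carries $\Omega_I$ to the period tensor of a good point. Hence $\Omega_I$ satisfies \eqref{eq:HT} and \eqref{eq:Gal} as well as \eqref{eq:st}.

Suppose that $f(\fa_{\bm v,\tau})=0$. For each $j\ge1$, the open ideal $f^{-1}(p^jA)$ contains the intersection of the closed ideals $I\in\cI$. As $R$ is compact, it contains some $I_j\in\cI$, and we may assume that $I_{j+1}\subset I_j$. So $f$ induces maps $R/I_j\to A/p^j$. The images of the $\Omega_{I_j}$ are compatible, and they define an element
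\[
\Omega\in\varprojlim_jM_d(A/p^j\otimes\Lambda)=M_d(A\otimes\Lambda).
\]

Fix one of the equations in \eqref{eq:st}, \eqref{eq:HT} or \eqref{eq:Gal}, and let $H$ be the Banach space $\cP$, $\cB'$ or $C$ in which it takes values. The equation involves only finitely many elements of $R$, continuous linear maps $\cP\to H$, and constants in $\cO_E\otimes H$. Choose a ball $H^\circ\subset H$ around $0$ so large that these maps send $\Lambda$ into $H^\circ$ and these constants lie in $\cO_E\otimes H^\circ$. The difference of the two sides at $\Omega$ then has entries in $A\otimes H^\circ$. Modulo $p^j$ it is the image of the corresponding difference at $\Omega_{I_j}$, which is zero. Since $A\otimes H^\circ$ is $p$-adically separated, $\Omega$ satisfies the equation. By Theorem \ref{thm:criterion}, $f$ is good.
\end{proof}

\end{document}
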